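\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{Main}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\RG}{\mathcal{R}\mathbf{\Gamma}}
\newcommand{\tRG}{\tilde{\mathcal{R}}\mathbf{\Gamma}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Av}{Av}
\begin{document}

\begin{center}
{\Large\bf Rough paths by Fourier normal ordering: a short proof}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
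Unterberger's Fourier normal ordering attaches an explicit geometric rough
path to every compactly supported $\alpha$-H\"older path, $1/\alpha\notin\N$.
We give a short proof of this theorem. The Chen and shuffle properties reduce
to a change of basis between two families of indicator functions. H\"older
continuity follows from a single inequality, in which the whole time increment
is charged to the vertex of lowest frequency. A degenerate case of the
construction is an ordered product of exponentials; it proves the existence of
a lift in a few lines, without trees or Fourier analysis. We take the dyadic
cut-offs to be smooth throughout, and show in an appendix that the sharp
cut-offs which also occur in the original definition would give every exponent
below $\alpha$, but not $\alpha$ itself.
\end{quote}

\tableofcontents

\section{Introduction}

Let $\Gamma=(\Gamma(1),\ldots,\Gamma(d)):\R\to\R^d$ be $\alpha$-H\"older,
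$0<\alpha<1$. When $\alpha\le1/2$, the iterated integrals
\[
\int_{t>x_1>\cdots>x_n>s}d\Gamma_{x_1}(i_1)\cdots d\Gamma_{x_n}(i_n)
\]
have no classical meaning, and neither has a differential equation driven by
$\Gamma$. The theory of T.~Lyons \cite{Lyo} solves such equations once
substitutes for the integrals of order $n\le N:=\lfloor1/\alpha\rfloor$ have
been supplied. These substitutes $\bG^n_{ts}(i_1,\ldots,i_n)$ form an
\emph{$\alpha$-H\"older geometric rough path over $\Gamma$} if
$\bG^1_{ts}=\Gamma_t-\Gamma_s$ and if the following holds up to order $N$ for
all $s,u,t\in\R$, with $\bG^0=1$:
\begin{itemize}
\item[(i)] (\emph{H\"older continuity})
$|\bG^n_{ts}(i_1,\ldots,i_n)|\le C|t-s|^{n\alpha}$;
\item[(ii)] (\emph{Chen property})
\[
\bG^n_{ts}(i_1,\ldots,i_n)=\sum_{j=0}^n
\bG^j_{tu}(i_1,\ldots,i_j)\,\bG^{n-j}_{us}(i_{j+1},\ldots,i_n);
\]
\item[(iii)] (\emph{shuffle property})
$\bG^{n}_{ts}(\boldsymbol i)\,\bG^{n'}_{ts}(\boldsymbol i')
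=\sum\bG^{n+n'}_{ts}(\boldsymbol i'')$, where $\boldsymbol i''$ runs, with
multiplicity, over the shuffles of the words $\boldsymbol i$ and
$\boldsymbol i'$.
\end{itemize}

T.~Lyons and N.~Victoir \cite{LV} proved that such a lift exists whenever
$1/\alpha\notin\N$. N.~Tapia and L.~Zambotti \cite{TZ} made the argument
constructive, and L.~Broux and L.~Zambotti \cite{BZ} derived the result from a
sewing lemma for exponents below one. These proofs add one level at a time,
defining it recursively on dyadic points and then extending it by continuity.

J.~Unterberger \cite{Unt} found instead an explicit multilinear lift $\RG$, by
an algorithm called \emph{Fourier normal ordering}. The path is cut into dyadic
frequency blocks, and each iterated integral is rewritten as a signed sum of
tree integrals in which frequencies increase from the root to the leaves. These
are expressed through \emph{skeleton integrals}, and the resonant skeleton
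integrals are discarded. In \cite{Unt}, properties (ii) and (iii) are obtained
from two Hopf algebras and a second construction of $\RG$; this part was later
clarified by L.~Foissy and J.~Unterberger \cite{FU}. Property (i) is obtained
from Besov norms and Fourier multipliers in several variables, with one
summation along the tree for the increment terms and another, over multiple
cuts, for the boundary terms.

\medskip

Our observation is that a much cruder estimate is enough. Fix the frequency
$2^{|k_v|}$ of every vertex $v$, and let $2^\kappa$ be the \emph{lowest} one.
Then every regularized tree integral over $[s,t]$ is bounded by a constant
times
\begin{equation}\label{eq:key}
\min(1,2^\kappa|t-s|)\prod_v2^{-\alpha|k_v|}.
\end{equation}
This bound passes unchanged through the recursion defining these integrals,
because the lowest frequency sits at the root and cutting branches leaves the
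root in place. Summing \eqref{eq:key} takes only geometric series. We obtain in
this way a self-contained proof of the theorem of \cite{Unt}.

\begin{Main}
Let $\alpha\in(0,1)$ with $1/\alpha\notin\N$. For every compactly supported
$\alpha$-H\"older path $\Gamma:\R\to\R^d$, the series \eqref{eq:def} defining
the Fourier normal ordered functional $(\RG^1,\ldots,\RG^N)$ converge
absolutely, and this functional is an $\alpha$-H\"older geometric rough path
over $\Gamma$.
\end{Main}

The algorithm and the regularization domains are those of \cite{Unt}. Two
points of the printed definition have to be settled, and we do so at the end of
section 2. We specify a constant of integration in the lowest frequency block,
and we use the smooth dyadic partition everywhere, as the estimates of
\cite{Unt} do. The Appendix shows that (i) is false if the auxiliary sharp
partition of \cite{Unt} is retained, and that our proof then gives every
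smaller exponent.

If one discards \emph{all} trees having an edge, the lift becomes
\begin{equation}\label{eq:product}
\bG_{ts}=\cdots e^{\gamma_2(t)}e^{\gamma_1(t)}e^{\gamma_0(t)}\,
e^{-\gamma_0(s)}e^{-\gamma_1(s)}e^{-\gamma_2(s)}\cdots,
\end{equation}
where $\Gamma=\sum_j\gamma_j$ is a dyadic decomposition. Properties (i)--(iii)
can be read off this formula. A reader who only wants an explicit lift, or the
existence statement of \cite{LV} quoted above, may go directly to section 5.

\medskip

Several ingredients come from earlier work. Sections 1 and 3 restate, in terms
of indicator functions, the isomorphism between heap-ordered forests and
permutations of \cite{FU}. The spectral gap \eqref{eq:gap} is that of
\cite[\S4.1]{Unt}, with a shorter proof. A summation over the lowest scale
occurs in the variance estimates for fractional Brownian motion of
\cite[\S5]{Unt13}. M.~Hoshino \cite[\S3]{Hos} proved bounds of type (i) for
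iterated paraproducts, without a shuffle property, by recursive estimates on
dyadic blocks. Formula \eqref{eq:product} has the same algebraic structure as
the lift of fractional Brownian motion of D.~Nualart and S.~Tindel \cite{NT},
with the scale $j$ in place of the Volterra integration time; X.~Xu \cite{Xu}
writes that lift in group form and telescopes it at the least integration
time. Our contribution is the proof of (i) through \eqref{eq:key}, its
application to \eqref{eq:product} for arbitrary H\"older paths, and the
Appendix.

Section 1 introduces permutation graphs, and section 2 defines $\RG$.
Properties (ii) and (iii) are proved in section 3. Absolute convergence and (i)
are proved in section 4, which does not use section 3. Section 5 and the
Appendix are not needed for the main theorem.

\medskip

\noindent{\bf Notations.} We assume $1/\alpha\notin\N$, so that $N\alpha<1$.
The unitary Fourier transform is $\mathcal F$, the \emph{spectrum} of $f$ is
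$\supp\mathcal Ff$, and $D(\phi)f=\mathcal F^{-1}(\phi\,\mathcal Ff)$.
Constants implied by $\lesssim$ never depend on times or on frequency indices.
Sections of \cite{Unt} are numbered as in the outline of that paper. For
$1\le n\le N$ we shall use the inequality
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-jn\alpha}\min(1,2^j|t-s|)\lesssim|t-s|^{n\alpha},
\end{equation}
obtained by splitting the sum at $2^j|t-s|=1$ into two geometric series.

\section{Forests and permutation graphs}

Let $V$ be a set with $n$ elements. In a rooted forest $\F$ with vertex set
$V$, the parent of a non-root vertex $v$ is written $v^-$. A subset
$A\subset V$ is a \emph{root part} of $\F$ if it contains the parents of its
elements; $\emptyset$ and $V$ are allowed. The forests $\F|_A$ and $\F|_{A^c}$
induced on $A$ and on its complement are the two pieces of an admissible cut. A
\emph{word} $\omega=(v_1,\ldots,v_n)$ is an enumeration of $V$. We view it as
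the tree with root $v_1$ and $v_{j+1}^-=v_j$, so that its root parts are its
prefixes.

Let $E_V$ be the space of complex functions of $n$ distinct real numbers
$(x_v)_{v\in V}$ which depend only on the relative order of these numbers. The
integration domain of a forest defines an element of $E_V$,
\[
\one_\F:=\prod_{v\text{ not a root}}\one\{x_v<x_{v^-}\}.
\]
The $n!$ functions $\one_\omega$ attached to words form a basis of $E_V$.

Now give $V$ a total order $\prec$, and call a forest \emph{increasing} if
$v^-\prec v$ for every non-root vertex $v$.

\begin{Lemma}[change of basis]\label{lem:basis}
The functions $\one_\F$, with $\F$ an increasing forest on $V$, form a basis of
$E_V$.
\end{Lemma}

\begin{proof}
Fix a word $\omega$. Among the letters $\prec v$, let $a(v)$ be the nearest one
to the left of $v$ in $\omega$, and $b(v)$ the nearest one to the right. Put
$x_{a(v)}=+\infty$, resp.\ $x_{b(v)}=-\infty$, if there is no such letter. Then
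\begin{equation}\label{eq:fubini}
\one_\omega=\prod_{v\in V}
\big(\one\{x_v<x_{a(v)}\}-\one\{x_v<x_{b(v)}\}\big).
\end{equation}
Indeed, take the factors in the order $\prec$. If the earlier variables are
arranged as $\omega$ prescribes, the factor of $v$ is the indicator of
$x_{b(v)}<x_v<x_{a(v)}$, which is the place prescribed for $x_v$.

When \eqref{eq:fubini} is expanded, each vertex receives either no parent or a
smaller one. Thus
\begin{equation}\label{eq:graph}
\one_\omega=\sum_{\F\text{ increasing}}c_\prec(\omega,\F)\,\one_\F,
\qquad c_\prec(\omega,\F)\in\{0,\pm1\},
\end{equation}
and the $\one_\F$ span $E_V$. There are exactly $n!$ increasing forests, since
the $j$-th vertex has $j$ choices.
\end{proof}

The formal sum $\sum_\F c_\prec(\omega,\F)\F$ is the \emph{permutation graph}
of \cite[\S1.2]{Unt}: formula \eqref{eq:fubini} amounts to integrating in the
order $\prec$ and writing
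$\int_{x_b}^{x_a}=\int_s^{x_a}-\int_s^{x_b}$.

\section{Regularization: definition of the lift}

Let $(\phi_k)_{k\in\Z}$ be a smooth dyadic partition of unity on $\R$, with
$\phi_{-k}(\xi)=\phi_k(-\xi)$, $\supp\phi_0\subset[-2,2]$ and
\[
\phi_k(\xi)=\phi_1(2^{1-k}\xi),\qquad
\supp\phi_k\subset[2^{k-1},5\cdot2^{k-1}]\qquad(k\ge1).
\]
Since $\Gamma$ has compact support, the blocks $D(\phi_k)\Gamma$ are Schwartz
functions. They satisfy
\begin{equation}\label{eq:blocks}
\|D(\phi_k)\Gamma\|_\infty\lesssim2^{-\alpha|k|},\qquad
\|(D(\phi_k)\Gamma)'\|_\infty\lesssim2^{(1-\alpha)|k|}.
\end{equation}
Indeed, for $k\neq0$ the convolution kernels involved are dilates of Schwartz
functions of integral zero, so $\Gamma_{t-y}$ may be replaced by
$\Gamma_{t-y}-\Gamma_t$ in the convolution. The blocks sum to $\Gamma$, because
$\sum_{|k|\le j}\phi_k=\phi_0(2^{-j}\,\cdot)$ defines an approximate identity.

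Fix a finite set $V$, a decoration $\ell:V\to\{1,\ldots,d\}$ and indices
$\bk\in\Z^V$, and put
\[
f_v:=D(\phi_{k_v})\Gamma(\ell(v)).
\]
A total order $\prec$ on $V$ is \emph{normal} if $v\prec w$ implies
$|k_v|\le|k_w|$. Fix such an order. In the first three steps, all trees and
forests are increasing and have their vertices in $V$. For a tree $\T$, we
write $|\T|$ for its number of vertices, $\T_v$ for the subtree formed by $v$
and its descendants, and $m(v)$ for the greatest vertex of $\T_v$, which is a
leaf.

\begin{itemize}
\item \emph{Step 1 (regular trees).} Call a pair $(v,w)$ of vertices of $\T$
\emph{separated} if
\[
k_vk_w\ge0\qquad\text{or}\qquad10\,|\T|\,2^{|k_v|}\le2^{|k_w|}.
\]
The tree $\T$ is \emph{regular} if $(v,w)$ is separated whenever $w$ is a leaf
of $\T_v$, and $(m(v),m(v^-))$ is separated whenever $v$ is not the root. This
is the condition $\bk\in\Z^\T_{reg}$ of \cite[\S4.1]{Unt}. A tree with one
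vertex is regular.

\item \emph{Step 2 (skeleton integrals).} Starting from the leaves of $\T$, set
\begin{equation}\label{eq:S}
S_v(t):=\int_{-\infty}^tf_v'(x)\prod_{w:\,w^-=v}S_w(x)\,dx .
\end{equation}
By induction, all the integrands are Schwartz functions. If $o$ is the root of
$\T$, put $R_t(\T):=S_o(t)$ when $\T$ is regular, and $R_t(\T):=0$ otherwise.
For a forest, $R_t$ is the product over the components.

\item \emph{Step 3 (tree integrals).} Define recursively
\begin{equation}\label{eq:I}
I_{ts}(\T):=R_t(\T)-R_s(\T)-\sum_AI_{ts}(\T|_A)\,R_s(\T|_{A^c}),
\end{equation}
where $A$ runs over the non-empty proper root parts of $\T$. For a forest,
$I_{ts}$ is again the product over the components.

\item \emph{Final step (normal ordering).} Take $V=\{1,\ldots,n\}$ and
$\omega=(1,\ldots,n)$, and let $\Av_\prec$ denote the average over the orders
which are normal for $\bk$. Then
\begin{equation}\label{eq:def}
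\RG^n_{ts}(\ell(1),\ldots,\ell(n)):=\sum_{\bk\in\Z^n}\ \Av_\prec\
\sum_{\F\text{ increasing}}c_\prec(\omega,\F)\,I_{ts}(\F).
\end{equation}
\end{itemize}

For $n=1$ this gives $\RG^1_{ts}=\Gamma_t-\Gamma_s$. The sum \eqref{eq:def} is
real, since $\bk\mapsto-\bk$ conjugates its terms.

\medskip

\noindent{\bf Remarks.} Formula \eqref{eq:def} is the final step of
\cite[\S2]{Unt}, where the average appears as a sum over permutations with
weight $1/|\Sigma_{\bk}|$. We have made the following two conventions.

1. The skeleton integrals of \cite{Unt} use the formal primitive
$D(1/\II\xi)g$, defined when $\mathcal Fg(0)=0$. In that case it equals
$\int_{-\infty}^tg$. The condition may fail at a vertex with $k_v=0$, even in a
regular tree, and \eqref{eq:S} supplies the missing value.

2. In \cite{Unt} the frequencies are ordered with a sharp partition
$(\tilde\phi_k)$ and estimated with $(\phi_k)$. The two are treated as
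interchangeable, and $\tilde\phi_k$ is absent from the formulas estimated in
\cite[\S\S4.3, 4.4]{Unt}. We use $(\phi_k)$ for both purposes; see the Appendix
for the other choice.

\section{Proof of the algebraic properties}

Keep $\ell$, $\bk$ and $\prec$ fixed. By Lemma \ref{lem:basis}, for each
$A\subset V$ the map $\one_\F\mapsto I_{ts}(\F)$ extends to a linear form on
$E_A$, still written $I_{ts}$. It depends only on the restrictions of $\ell$,
$\bk$ and $\prec$ to $A$. By \eqref{eq:graph}, the inner sum in \eqref{eq:def}
is $I_{ts}(\one_\omega)$. We first prove (iii) and (ii) for these numbers.

\medskip

\noindent\emph{Shuffle property.} For $g\in E_A$ and $h\in E_{A^c}$ we have
$I_{ts}(gh)=I_{ts}(g)I_{ts}(h)$, because this holds by definition for
indicators of increasing forests. If $g$ and $h$ are the indicators of two
words, then $gh$ is the sum of the indicators of their shuffles. This is (iii).

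\medskip

\noindent\emph{Chen property.} For functions $\chi,\psi$ on increasing forests,
equal to $1$ on the empty forest, put
\[
(\chi*\psi)(\F):=\sum_{A\text{ root part of }\F}\chi(\F|_A)\,\psi(\F|_{A^c}).
\]
This product is associative, both bracketings being sums over nested pairs of
root parts. It preserves multiplicativity over components, and a right factor
can be cancelled, by induction on the number of vertices. Now \eqref{eq:I} says
that $I_{ts}*R_s=R_t$ on trees, hence on forests. Therefore
\[
I_{tu}*I_{us}*R_s=I_{tu}*R_u=R_t=I_{ts}*R_s,
\qquad\text{and so}\qquad I_{ts}=I_{tu}*I_{us}.
\]
To pass to words, let $\Delta_A:E_V\to E_A\otimes E_{A^c}$ be the restriction
to the region where all variables indexed by $A$ exceed all the others. For
\emph{any} forest $\F$ on $V$, increasing or not, $\Delta_A\one_\F$ equals
$\one_{\F|_A}\otimes\one_{\F|_{A^c}}$ if $A$ is a root part, and $0$ otherwise.
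We have thus shown that
\[
I_{ts}=\sum_{A\subset V}(I_{tu}\otimes I_{us})\circ\Delta_A
\]
on a basis of $E_V$, hence on all of $E_V$. Evaluating at $\one_\omega$ gives
(ii).

\medskip

\noindent\emph{Summation.} Each product in these two identities has one factor
depending on $A$ and one depending on $A^c$. A uniformly chosen normal order is
obtained by breaking the ties among the $|k_v|$ with independent uniform random
variables, so its restrictions to $A$ and $A^c$ are independent uniform normal
orders. Hence $\Av_\prec$ factorizes on each product. So does the sum over
$\bk\in\Z^A\times\Z^{A^c}$, which converges absolutely by the next section.
This proves (ii) and (iii) for $\RG$.\qed

\section{Proof of the H\"older estimates}

For a forest $\F$, put $\eps(\F):=\prod_{v\in\F}2^{-\alpha|k_v|}$.

\subsection{Bound on skeleton integrals}

We use Bohr's inequality: if a Schwartz function $g$ has its spectrum in
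$\{|\xi|\ge\lambda\}$, $\lambda>0$, then $G(t)=\int_{-\infty}^tg$ has the same
spectrum, and
\begin{equation}\label{eq:bohr}
\|G\|_\infty\le C\lambda^{-1}\|g\|_\infty
\end{equation}
with an absolute constant $C$. To see this, fix a smooth function $\mu$ equal
to $1/\II\xi$ for $|\xi|\ge1$. Then $G=\lambda^{-1}D(\mu(\cdot/\lambda))g$, and
$\mathcal F^{-1}\mu\in L^1$ because $\mu,\mu'\in L^2$.

\begin{Lemma}[skeleton integrals]\label{lem:S}
For every vertex $v$ of a regular tree $\T$,
\[
\|S_v\|_\infty\lesssim\eps(\T_v),\qquad
\|S_v'\|_\infty\lesssim2^{|k_v|}\eps(\T_v).
\]
\end{Lemma}

\begin{proof}
Let $\Omega_v$ be the sum of the sets $\supp\phi_{k_w}$, $w\in\T_v$. We claim
that
\begin{equation}\label{eq:gap}
k_v\neq0\quad\Longrightarrow\quad\Omega_v\subset\{|\xi|\ge2^{|k_v|-2}\}.
\end{equation}
If $k_v\ne0$, no index in $\T_v$ vanishes, and by symmetry we may suppose that
$K:=k_{m(v)}>0$. Let $w\in\T_v$ have $k_w<0$. In the sequence
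\[
w,\ m(w),\ m(w^-),\ \ldots,\ m(v),
\]
consecutive vertices form separated pairs, $|k|$ does not decrease, and the
sign of $k$ changes at least once. Hence $10|\T|2^{|k_w|}\le2^K$, and
$\xi\ge-2^{K-2}/|\T|$ on $\supp\phi_{k_w}$. The negative frequencies therefore
add up to at least $-2^{K-2}$, while $m(v)$ contributes at least $2^{K-1}$.
Since $K\ge|k_v|$, this proves \eqref{eq:gap}.

We now argue by induction from the leaves, showing also that $S_v$ has its
spectrum in $\Omega_v$ when $k_v\ne0$. The bound on
$S_v'=f_v'\prod_{w^-=v}S_w$ follows from \eqref{eq:blocks}. If $k_v\neq0$, the
spectrum of $S_v'$ lies in $\Omega_v$, and \eqref{eq:bohr} and \eqref{eq:gap}
give both assertions on $S_v$. If $k_v=0$, then $f_v$ is one of $d$ fixed
Schwartz functions, and
$\|S_v\|_\infty\le\|f_v'\|_{L^1}\prod_{w^-=v}\|S_w\|_\infty\lesssim\eps(\T_v)$.
\end{proof}

\subsection{The key inequality}

\begin{Lemma}[tree integrals]\label{lem:I}
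Let $\F$ be a non-empty increasing forest and $\kappa=\min_{v\in\F}|k_v|$. Then
\[
|I_{ts}(\F)|\lesssim\min(1,2^\kappa|t-s|)\,\eps(\F).
\]
\end{Lemma}

\begin{proof}
Let first $\T$ be a tree with root $o$, and put $\rho=\min(1,2^{|k_o|}|t-s|)$.
In \eqref{eq:I}, Lemma \ref{lem:S} gives
\[
|R_t(\T)-R_s(\T)|\lesssim\rho\,\eps(\T),\qquad
|R_s(\T|_{A^c})|\lesssim\eps(\T|_{A^c}).
\]
Each $\T|_A$ is a smaller tree with the same root, so
$|I_{ts}(\T)|\lesssim\rho\,\eps(\T)$ by induction. For a forest, multiply these
bounds over the components. The order being normal, one of the roots has
$|k_o|=\kappa$; for the others use $\rho\le1$.
\end{proof}

\noindent{\bf End of the proof of the main theorem.} Group the terms of
\eqref{eq:def} according to $\kappa=\min_v|k_v|$. By Lemma \ref{lem:I} and
\eqref{eq:sum}, the sum of their absolute values is at most a constant times
\[
\sum_{\kappa\ge0}\min(1,2^\kappa|t-s|)
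\Big(\sum_{|k|\ge\kappa}2^{-\alpha|k|}\Big)^n\lesssim|t-s|^{n\alpha}
\qquad(1\le n\le N).
\]
This gives absolute convergence and (i).\qed

\section{A product formula}

Sections 3 and 4 remain valid if $R_t$ is set to zero on every tree having an
edge. In \eqref{eq:graph}, the forest without edges occurs only when $\omega$
is decreasing for $\prec$, and averaging over ties produces factorials. This
leads to \eqref{eq:product}, which we now treat independently of sections
1--4.

Let $\Gamma$ be bounded and $\alpha$-H\"older, and write
\begin{equation}\label{eq:gamma}
\Gamma=\sum_{j\ge0}\gamma_j,\qquad\|\gamma_j\|_\infty\lesssim2^{-j\alpha},
\qquad\|\gamma_j'\|_\infty\lesssim2^{j(1-\alpha)}.
\end{equation}
One may take $\gamma_0=M_0$ and $\gamma_j=M_j-M_{j-1}$, where $M_j(t)$ is the
mean of $\Gamma$ over $[t-2^{-j},t]$; indeed
$\|M_j-\Gamma\|_\infty\lesssim2^{-j\alpha}$ and
$M_j'(t)=2^j(\Gamma_t-\Gamma_{t-2^{-j}})$. Products and exponentials are taken
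in the tensor algebra of $\R^d$, truncated above level $N$.

\begin{Theorem}
Formula \eqref{eq:product} defines an $\alpha$-H\"older geometric rough path
over $\Gamma$.
\end{Theorem}

\begin{proof}
Put $Y_j(t)=\cdots e^{\gamma_{j+1}(t)}e^{\gamma_j(t)}$. Level $n$ of $Y_j(t)$,
and of its inverse $e^{-\gamma_j(t)}e^{-\gamma_{j+1}(t)}\cdots$, is an
absolutely convergent series bounded by
$(\sum_{i\ge j}\|\gamma_i\|_\infty)^n\lesssim2^{-jn\alpha}$. Thus
$\bG_{ts}=Y_0(t)Y_0(s)^{-1}$ is well defined, has first level
$\Gamma_t-\Gamma_s$, and satisfies $\bG_{ts}=\bG_{tu}\bG_{us}$, which is (ii).
A finite product of exponentials of vectors is the family of iterated integrals
of a polygonal path. It therefore satisfies (iii), and so does the limit.
Finally, $Y_j(t)Y_j(s)^{-1}\to1$ as $j\to\infty$, and telescoping gives
\[
\bG_{ts}-1=\sum_{j\ge0}
Y_{j+1}(t)\,\big(e^{\gamma_j(t)}-e^{\gamma_j(s)}\big)\,Y_j(s)^{-1}.
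\]
By \eqref{eq:gamma}, each level $n$ of the middle factor is
$\lesssim2^{-jn\alpha}\min(1,2^j|t-s|)$. The same is then true of the whole
$j$-th term, and \eqref{eq:sum} gives (i).
\end{proof}

\section{Appendix. Sharp cut-offs}

Let $\tilde\phi_0$ be the indicator of $[-1,1]$, and $\tilde\phi_{\pm j}$ that
of $\pm[2^{j-1},2^j]$ for $j\ge1$. If both partitions are kept, as in the
compact form of the algorithm in \cite[Lemma 3.5]{Unt}, section 2 changes as
follows. Each vertex carries two indices $j_v,k_v$, both summed over, and
\[
f_v=D(\tilde\phi_{j_v})D(\phi_{k_v})\Gamma(\ell(v)).
\]
Normal orders refer to the $|j_v|$, and a regular tree must satisfy in addition
$|k_v|\le|k_w|$ whenever $v\prec w$. The integrals \eqref{eq:S} are improper.
Call the result $\tRG$.

\begin{Proposition}
\begin{itemize}
\item[(a)] $\tRG$ lies over $\Gamma$ and satisfies (ii) and (iii). Moreover
$|\tRG^n_{ts}|\lesssim|t-s|^{n\beta}$ for $n\le N$ and every
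$\beta\in(0,\alpha)$.
\item[(b)] If $\alpha<1/2$ and $d\ge2$, then $\tRG^2$ violates (i) for some
compactly supported $\alpha$-H\"older path.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) We use two classical facts. By M.~Riesz's theorem, indicators of intervals
are uniformly bounded Fourier multipliers of $L^p$ for $1<p<\infty$. By
Bernstein's inequalities, a function $f$ with spectrum in $[-\lambda,\lambda]$
satisfies $\|f\|_\infty\lesssim\lambda^{1/p}\|f\|_p$ and
$\|f'\|_p\lesssim\lambda\|f\|_p$ for $1\le p\le\infty$. Since $\Gamma$ has
compact support, the proof of \eqref{eq:blocks} works in every $L^p$. Taking
$p$ large, and also $p=2$, we see that $f_v$ satisfies \eqref{eq:blocks} with
$\beta$ in place of $\alpha$, both in $L^\infty$ and in $L^2$. Redefine $\eps$
with $\beta$.

In Lemma \ref{lem:S}, the bound on $S_v'$ now holds in $L^2$ as well. So does
the bound on $S_v$ when $k_v\neq0$: the integrable kernel behind
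\eqref{eq:bohr} yields a primitive in $H^1$, which vanishes at $-\infty$. When
$k_v=0$, put $P=\prod_{w^-=v}S_w$. If some child of $v$ has a non-zero index,
then $\|P\|_2\lesssim\eps(\T_v)$, and we apply the Cauchy--Schwarz inequality
to \eqref{eq:S}. Otherwise $\|P'\|_2\lesssim\eps(\T_v)$, and we apply it to
$S_v(t)=f_v(t)P(t)-\int_{-\infty}^tf_vP'$. Finally, $f_v=0$ unless
$|j_v-k_v|\le2$, so the rest of section 4 is affected only through the
constants. Section 3 is unchanged.

\smallskip

(b) Let $B_t(y,z)=\tRG^2_{t0}(1,2)$ for $\Gamma=(y,z,0,\ldots,0)$, extended
bilinearly to complex functions. By the estimates of (a), $B_t$ is continuous
on the Banach space of $\alpha$-H\"older functions supported in $[-1,1]$. If
(i) always held, the uniform boundedness principle would give on this space
\begin{equation}\label{eq:ub}
|B_t(y,z)|\le C\|y\|_{\mathcal C^\alpha}\|z\|_{\mathcal C^\alpha}|t|^{2\alpha}.
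\end{equation}
For the orders $1\prec2$ and $2\prec1$, the inner sum of \eqref{eq:def} is
respectively
\[
-(f_1(t)-f_1(0))f_2(0)+\int_0^tf_1'f_2,\qquad
f_1(t)(f_2(t)-f_2(0))-\int_0^tf_1f_2',
\]
each integral being present only if the corresponding two-vertex tree is
regular. For smooth $y,z$ it follows that
\[
B_t(y,z)=\frac1{2\pi}\iint K_t(\xi,\eta)\,
\mathcal Fy(\xi)\,\mathcal Fz(\eta)\,d\xi\,d\eta,
\qquad|K_t(\xi,\eta)|\lesssim1+|t|(|\xi|+|\eta|).
\]
Where $\xi>2$, $\eta<-2$ and $1/4<|\xi/\eta|<4$, neither tree is regular, so
\[
K_t(\xi,\eta)=q\,e^{\II\xi t}(e^{\II\eta t}-1)-(1-q)(e^{\II\xi t}-1).
\]
Here $q$ equals $0$, $\frac12$ or $1$ according as the sharp dyadic interval
containing $|\xi|$ is below, equal to or above the one containing $|\eta|$.

Take $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$, an integer $L\ge1$ and a
power of two $\lambda\ge L^2$. Set $t=2\pi/\lambda$ and
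\[
y(x)=\lambda^{-\alpha}\theta(x)e^{\II\lambda x}
\sum_{0<|r|\le L}\frac{e^{\II r\sqrt\lambda\,x}}r,\qquad
z(x)=\lambda^{-\alpha}\theta(x)e^{-3\II\lambda x/2}.
\]
The partial sums of $\sum_{r\ge1}\sin(rx)/r$ are uniformly bounded. Hence $y,z$
are $O(\lambda^{-\alpha})$, their derivatives are $O(\lambda^{1-\alpha})$, and
their H\"older norms are bounded independently of $L$ and $\lambda$. For fixed
$r,\xi,\eta$, as $\lambda\to\infty$,
\[
K_t\big(\lambda+r\sqrt\lambda+\xi,\,-\tfrac32\lambda+\eta\big)\longrightarrow
\begin{cases}-1&\text{if }r>0,\\ \phantom{-}0&\text{if }r<0,\end{cases}
\]
since eventually $q=\frac12$ in the first case and $q=0$ in the second. By
dominated convergence, $\lambda^{2\alpha}B_t(y,z)\to-\sum_{r=1}^L1/r$. This
contradicts \eqref{eq:ub} for large $L$.
\end{proof}

\end{document}
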